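\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=black,citecolor=blue]{hyperref}
\allowdisplaybreaks
\def\R{\mathbb{R}}
\def\d{\,{\rm d}}
\def\i{{\rm i}}
\def\E{\mathcal{E}}
\def\X{\mathcal{X}}
\def\Y{\mathcal{Y}}
\def\C{\mathcal{C}}
\def\D{\mathcal{D}}
\def\J{\mathcal{J}}
\def\n{\mathbf{n}}
\def\la{\langle}
\def\ra{\rangle}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\title[Fundamental solutions with rough random potentials]{Pointwise estimates for the fundamental solutions of Schr\"odinger equations of any order with rough random potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $H=(-\Delta)^m+V$ in $\R^n$, where $m\geq1$ and $n>2m$. In high dimensions the known dispersive estimates for $e^{-\i tH}$ require a smoothness of $V$ that grows with $n$, and counterexamples show that some smoothness is necessary. We prove that a random potential needs none. For a large class of compactly supported random distributions of any order above $-m$, with zero a regular energy, the kernel of $e^{-\i tH}P_{ac}(H)$ almost surely obeys the free bound
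\[
|K(t,x,y)|\le C|t|^{-\frac n{2m}}\big(1+|t|^{-\frac1{2m}}|x-y|\big)^{-\frac{n(m-1)}{2m-1}},\quad t\ne0,\ x,y\in\R^n.
\]
The class contains every compactly supported $L^2$ potential after its Fourier coefficients are given random signs. Even dimensions and embedded eigenvalues are allowed. We also prove the bound, locally in $(t,x,y)$, for stationary Gaussian potentials, which do not decay at all. For fractional Gaussian fields both results cover the whole range in which $V$ is locally form bounded.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivation and main results}\

This paper concerns the fundamental solution of
\begin{equation*}
\i\partial_tu=Hu,\qquad H=(-\Delta)^m+V,\qquad t\in\R,\ x\in\R^n,
\end{equation*}
for real potentials without smoothness. Throughout, $m\ge1$ and $n>2m$ are integers. For $0\le\beta\le n(m-1)$ put
\[
\Omega_\beta(t,\rho)=|t|^{-\frac{n+\beta}{2m}}\big(1+|t|^{-\frac1{2m}}\rho\big)^{-\frac{n(m-1)-\beta}{2m-1}},
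\]
and let $K_\beta$ be the kernel of $H^{\frac\beta{2m}}e^{-\i tH}P_{ac}(H)$, understood as the limit of its smooth spectral truncations. When $V=0$ one has (see \cite{HHZ})
\begin{equation}\label{main}
|K_\beta(t,x,y)|\le C\,\Omega_\beta(t,|x-y|),\qquad t\neq0,\ x,y\in\R^n.
\end{equation}
The case $\beta=0$ implies the dispersive estimate $\|e^{-\i tH}P_{ac}(H)\|_{L^1\to L^\infty}\lesssim|t|^{-\frac n{2m}}$, and is the same statement when $m=1$.

For $m=1$, Journ\'e-Soffer-Sogge \cite{JSS} proved \eqref{main} under decay assumptions together with $\hat V\in L^1$, and Yajima \cite{Ya} obtained it from the $L^p$ bounds of the wave operators. No smoothness is needed when $n=3$ \cite{RS}. For $n\ge4$, however, Goldberg-Visan \cite{GV} showed that the estimate fails for some compactly supported $V\in C^\alpha$, for every $\alpha<\frac{n-3}2$. Positive results at or just above this exponent were given by Erdo\u{g}an-Green \cite{EG10} for $n=5,7$ and by Cardoso-Cuevas-Vodev \cite{CCV} for $n=4,5$.

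The higher order case is similar. Size conditions give the dispersive estimate when $2m<n<4m$ \cite{EGG1}, while the bounds for wave operators in \cite{EG22,EG23} require smoothness when $n\ge4m$. Cheng-Huang-Huang-Zheng studied pointwise bounds in odd dimensions \cite{CHHZ1,CHHZ2}. In \cite{CHHZ2} they proved \eqref{main} for odd $n>4m$ and decaying $V\in C^{\frac{n+1}2-2m}$, when $H$ has no eigenvalue in $[0,\infty)$. Below this exponent, a frequency localized form of \eqref{main} with $\beta=n(m-1)$ fails for some compactly supported $V$, by Erdo\u{g}an-Goldberg-Green \cite{EGG2}.

The counterexamples oscillate in phase with a spherical wave along a whole shell. This leaves open whether a typical rough potential obstructs dispersion, or only a specially arranged one. We show that it is the latter, in every dimension. Let $B$ be the closed unit ball, and let $\mathcal A_a$ be the space of real distributions $W$ supported in $B$ with
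\[
\|W\|_a=\int\la\eta\ra^{-a}|\hat W(\eta)|\d\eta<\infty .
\]

\begin{assumption}\label{ass}
$V=\sum_{j\ge1}V_j$, where the $V_j$ are independent, mean zero random elements of $\mathcal A_a$ for some $0\le a<m$, and
\[
\sum_j\big(\mathbb E\|V_j\|_a^p\big)^{2/p}<\infty\quad\text{for all }p<\infty .
\]
\end{assumption}

The norms are only square summable, so $V$ itself is in general far from $\mathcal A_a$. Any other ball can be reduced to $B$ by scaling. Here are two examples, in which $\zeta\in C_0^\infty(B)$ is real.

\smallskip
\noindent(a) Let $W=\sum_k(a_k\cos k\cdot x+b_k\sin k\cdot x)$ be \emph{any} real element of $H^{-a}(\mathbb T^n)$. Multiply its coefficients by independent random signs, and multiply the resulting series by $\zeta$. The assumption holds because $\|\zeta e^{\i k\cdot x}\|_a\lesssim\la k\ra^{-a}$. In particular $W$ can be one of the counterexamples above.

\smallskip
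\noindent(b) Let $V=\zeta Z$, where $Z$ is a centered stationary Gaussian random distribution whose spectral measure $\mu$ satisfies $\int\la\eta\ra^{-2a}\d\mu<\infty$. Split the frequency space into sets $Q_j\cup(-Q_j)$, with $Q_j$ of diameter at most one and containing a point $\eta_j$. The corresponding parts $Z_j$ of $Z$ are independent, and Minkowski's inequality gives $(\mathbb E\|\zeta Z_j\|_a^p)^{2/p}\lesssim\la\eta_j\ra^{-2a}\mu(Q_j)$.

\smallskip
We shall see that $V$ is almost surely infinitesimally form bounded, and $H$ is defined as a form sum. We call zero \emph{regular} if $u=-(-\Delta)^{-m}Vu$ has no nonzero solution in $H^m_{loc}$. For $n>4m$ this means that zero is not an eigenvalue.

\begin{theorem}\label{thm1}
Let $n>2m$, $0\le\beta\le n(m-1)$, and let $V$ satisfy Assumption \ref{ass}.

\noindent(i) With probability one, \eqref{main} holds for $H=(-\Delta)^m+\kappa V$, for every $\kappa\in\R$ such that zero is regular. The remaining $\kappa$ form a discrete set.

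\noindent(ii) Suppose that $V$ is Gaussian, or that $V_j=X_jW_j$ with deterministic $W_j$ and real random variables $X_j$ having densities. Then \eqref{main} holds almost surely for $H=(-\Delta)^m+V$, with no spectral assumption.
\end{theorem}

The constant in \eqref{main} depends on the sample. By \cite{KT}, the global Strichartz estimates follow, including the endpoint.

The same method treats the continuum Anderson model, in which $V$ neither decays nor is smooth. Fix a real $\chi\in C_0^\infty(\{|x|<2\})$ with $\chi=1$ near $B$, and put $\chi_R=\chi(\cdot/R)$.

\begin{theorem}\label{thm2}
Let $n>2m$, and let $Z$ be a centered stationary Gaussian random distribution whose spectral density $\varrho$ satisfies, for some $a<m$,
\begin{equation}\label{density}
|\partial^\gamma\varrho(\eta)|\lesssim\la\eta\ra^{2a-n-|\gamma|},\qquad|\gamma|\le2 .
\end{equation}
Put $H_R=(-\Delta)^m+\chi_RZ$. Almost surely, as $R\to\infty$ through powers of $2$, $e^{-\i tH_R}$ converges strongly to a unitary group $e^{-\i tH}$. This group has a kernel $K(t,x,y)$ which is continuous for $t\ne0$, and for every $A>0$
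\[
|K(t,x,y)|\le C_A\,\Omega_0(t,|x-y|),\qquad0<|t|\le A,\quad|x|,|y|\le A .
\]
\end{theorem}

For $m=1$, the usual constructions of a continuous kernel without decay of $V$ assume that $V$ is smooth \cite{Fu}, or that it lies in a class whose members have locally integrable Fourier transforms after localization \cite{NT}.

To see how far the range $a<m$ reaches, let $Z=(1-\Delta)^{-\sigma/2}\mathrm w$, with $\mathrm w$ the white noise. Its samples have every H\"older exponent below $\sigma-\frac n2$. The smoothness used in \cite{CHHZ2} corresponds to $\sigma>n+\frac12-2m$, whereas both theorems apply when $\sigma>\frac n2-m$. If $\sigma\le\frac n2-m$ and $\zeta\neq0$, then $\mathbb E\|\zeta Z\|_{H^{-m}}^2=\infty$. Hence $\zeta Z\notin H^{-m}$ almost surely, and $\zeta Z$ is not form bounded. We do not treat the renormalized operators that appear beyond this point. We also note that Theorem \ref{thm1} assumes compact support, while \cite{CHHZ2} allows polynomial decay.

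Randomness has long been used to lower the \emph{decay} required in scattering theory \cite{Bou,RS03}, and to lower the regularity of the \emph{data} in nonlinear equations \cite{BT}. We are not aware of earlier work in which it removes the smoothness of the potential from a dispersive estimate.

\subsection{Technical difficulties for rough potentials}\

With $z_0=x$, $z_{k+1}=y$ and $X=\sum_l|z_l-z_{l+1}|$, the main part of the $k$-th Born term at frequency $\lambda$ is
\[
\lambda^{(k+1)(\frac{n+1}2-2m)}\int e^{\i\lambda X}\prod_{l=0}^k|z_l-z_{l+1}|^{-\frac{n-1}2}\prod_{j=1}^kV(z_j)\d z_1\cdots\d z_k .
\]
In \cite{EG10,CHHZ2} the growth in $\lambda$ is removed by integrating by parts along $\nabla X$. This differentiates $V$, and it creates singularities where consecutive points are collinear. Taking moments and then absolute values does not help, since even a smooth part of $V$ needs the oscillation.

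We use the second derivatives of $X$ instead. First we replace each $V$ by a plane wave, which adds only a linear function to the phase. The function $X$ is convex, and it becomes uniformly convex once each $z_j$ is confined to a hyperplane transversal to the path. Stationary phase then gains $\lambda^{-\frac{n-1}2}$ for every $z_j$, whatever the frequencies of the plane waves, and collinear points play no special role. The result is a multilinear bound in the norms $\|\cdot\|_a$. Independence improves an $\ell^1$ sum of these norms to an $\ell^2$ sum.

For $m=1$, the idea of testing on plane waves is due to \cite{JSS}, where it rests on Galilean invariance. Convexity replaces that symmetry here, and it also accounts for the short time that a fast particle spends in the support of $V$.

\subsection{Plan of the paper}\

Stone's formula will take the form
\begin{equation}\label{stone}
K_\beta(t,x,y)=\int_0^\infty e^{-\i t\lambda^{2m}}\lambda^\beta\,\E(\lambda,x,y)\d\lambda .
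\end{equation}
Let $\E_k$ be the $k$-th Born term of $\E$. Fix $\psi\in C_0^\infty((\frac12,2))$ with $\sum_{L\in2^{\mathbb Z}}\psi(\lambda/L)=1$ for $\lambda>0$. For a large integer $k_*$ we define $\mathcal R$ by
\begin{equation}\label{split}
\E=\E_0+\sum_{k=1}^{k_*-1}\sum_{L\ge2}\psi(\lambda/L)\E_k+\mathcal R .
\end{equation}
Section \ref{s2} contains preliminaries. In Section \ref{s3} we estimate $\mathcal R$, which consists of the low energy part and the tail of the Born series; this step is deterministic. In Section \ref{s4} we estimate the high energy Born terms and prove Theorem \ref{thm1}, assuming the multilinear bound. That bound is proved in Section \ref{s5}. Section \ref{s6} contains the proof of Theorem \ref{thm2}.

\subsection{Notations}\

We write $e_\eta(x)=e^{\i\eta\cdot x}$, $W=\int\hat W(\eta)e_\eta\d\eta$ and $D=-\i\nabla$. The letter $L$ denotes a power of $2$, and $N$ denotes an exponent that may be taken as large as we please. Exponents written $C$ or $C_j$ may change from line to line. We put $N_0=nm+1$ and
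\[
\Theta_L(t,\rho)=L^n\big(1+|t|L^{2m}+L\rho\big)^{-\frac n2}.
\]
By scaling to $|t|=1$ and considering $L\le1$ and $L\ge1$ separately, one checks that
\begin{equation}\label{theta}
L^\beta\Theta_L(t,\rho)\lesssim\Omega_\beta(t,\rho)\quad\text{uniformly in }L>0 .
\end{equation}
We fix $a<b<s<m$. The Besov spaces are $B^\sigma_{p,\infty}$, and $\C^\sigma=B^\sigma_{\infty,\infty}$. We put $\X=\C^s$, and we let $\Y$ be the space of real elements of $\C^{-b}$ supported in $B$.

\section{Preliminaries}\label{s2}

\subsection{The free resolvents}\

Let $G_\lambda$ denote both $((-\Delta)^m-\lambda^{2m}-\i0)^{-1}$ and its convolution kernel. Then
\begin{equation}\label{G}
G_\lambda(x)=e^{\i\lambda|x|}|x|^{2m-n}F(\lambda|x|),\qquad|(r\partial_r)^jF(r)|\lesssim\la r\ra^{\frac{n+1}2-2m},
\end{equation}
and $F(r)=F(0)+O(|r|)$; see \cite[Section 2]{EG23}. These facts come from the identity
\[
G_\lambda=\frac1{m\lambda^{2m}}\sum_{l=0}^{m-1}\lambda_l^2(-\Delta-\lambda_l^2)^{-1},\qquad\lambda_l=\lambda e^{\i\pi l/m},
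\]
and the expansions of the Hankel function. The same expansions show that $F$ is holomorphic, with the same bounds, in a small sector $\Gamma$ around $(0,\infty)$. The free spectral density is
\begin{equation}\label{E0}
\E_0=\frac m{\pi\i}\lambda^{2m-1}(G_\lambda-\overline{G_\lambda})(x-y)=\frac{\lambda^{n-1}}{(2\pi)^n}\int_{S^{n-1}}e^{\i\lambda\omega\cdot(x-y)}\d\omega .
\end{equation}
The Fourier transform of $\chi_RG_\lambda$ is the multiplier of $G_\lambda$ smoothed at scale $R^{-1}$. Hence, for $\lambda,R\ge1$,
\begin{equation}\label{w}
|\widehat{\chi_RG_\lambda}(\xi)|\lesssim w_{\lambda,R}(\xi):=(\lambda+|\xi|)^{1-2m}\big(\big||\xi|-\lambda\big|+R^{-1}\big)^{-1}.
\end{equation}

\subsection{The perturbed resolvents}\label{s22}\

The paraproduct estimates \cite[Section 2.8]{BCD} give
\begin{equation}\label{prod}
\|Wu\|_{B^{-b}_{p,\infty}}\lesssim\|W\|_{\C^{-b}}\|u\|_{B^s_{p,\infty}},\qquad1\le p\le\infty .
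\end{equation}
In particular $W\in\C^{-b}$ maps $H^s$ to $H^{-s}$, so it is infinitesimally form bounded. A dyadic decomposition of \eqref{G} shows that
\begin{equation}\label{gain}
\big\|\big((\lambda\partial_\lambda)^j\chi_RG_\lambda\big)*u\big\|_{B^{2m-b}_{p,\infty}}\lesssim(R\la\lambda\ra)^{C_j}\|u\|_{B^{-b}_{p,\infty}},\qquad R\ge1 .
\end{equation}
Note that $2m-b>\max\{s,1\}$. Put $g_\lambda(x)=\la x\ra^{2m-n}\la\lambda x\ra^{\frac{n+1}2-2m}$, so that $g_\lambda(x)\lesssim\la\lambda\ra^C\la x\ra^{-1}$. For $W\in\Y$ and $|\gamma|\le1$ we have
\begin{align}
\big|(\lambda\partial_\lambda)^j\big[e^{-\i\lambda|x|}\partial_x^\gamma(G_\lambda Wu)(x)\big]\big|&\lesssim\la\lambda\ra^{C_j}g_\lambda(x)\|W\|_\Y\|u\|_\X,\quad x\in\R^n,\label{farx}\\
\big\|(\lambda\partial_\lambda)^j\big[e^{-\i\lambda|y|}\chi\,G_\lambda(\cdot-y)\big]\big\|_\X&\lesssim\la\lambda\ra^{C_j}g_\lambda(y),\quad|y|\ge3 .\label{fary}
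\end{align}
For $|x|\le3$ use \eqref{prod} and \eqref{gain}. In the other cases the kernel is smooth on $\operatorname{supp}\chi$, and \eqref{G} applies directly. Both bounds also hold for $\lambda$ in compact subsets of $\Gamma$.

For $V\in\C^{-b}$ supported in $\{|x|\le R\}$, define
\[
T_\lambda u=\chi_R\cdot G_\lambda(Vu),\qquad Q_\lambda=w_{\lambda,R}(D)^{1/2}\,V\,w_{\lambda,R}(D)^{1/2}.
\]
The operator $T_\lambda$ is compact on $\X$, holomorphic in $\Gamma$, and norm continuous at $\lambda=0$.

\begin{lemma}\label{lemT}
There are $k_0$ and $C$ such that, for $\lambda,R\ge1$ and $k\ge k_0$,
\[
\|T_\lambda^k\|_{\X\to\X}\lesssim_k\big(\lambda R(1+\|V\|_{\C^{-b}})\big)^C\|Q_\lambda\|_{L^2\to L^2}^{k-k_0}.
\]
If $V\in\Y$ and $R=1$, then with $\epsilon=2m-1-b>0$,
\begin{equation}\label{Tk}
\|(\lambda\partial_\lambda)^jT_\lambda^k\|_{\X\to\X}\lesssim_{j,k,V}\lambda^{C_j-\epsilon k},\qquad\lambda\ge1,\ j,k\ge0 .
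\end{equation}
\end{lemma}

\begin{proof}
By \eqref{prod} and \eqref{gain}, $T_\lambda$ maps $\X$ to $H^m$. It also maps $B^s_{p,\infty}$ to $B^{2m-b}_{p,\infty}\subset B^s_{q,\infty}$, where $\frac1q=\max\{0,\frac1p-\frac{2m-b-s}n\}$. So a fixed power of $T_\lambda$ maps $H^m$ to $\X$. All these norms are polynomially bounded. By \eqref{w}, $VG_\lambda V=Vw^{1/2}\vartheta w^{1/2}V$, where $w=w_{\lambda,R}(D)$ and $\vartheta$ is a bounded multiplier. Thus
\[
T_\lambda^{j+2}=\chi_RG_\lambda Vw^{1/2}\vartheta\,(Q_\lambda\vartheta)^j\,w^{1/2}V
\]
on $H^m$, and the first claim follows.

If $R=1$, then $w_{\lambda,1}\lesssim\lambda^{1-2m}\la\xi/\lambda\ra^{-2m}$. Since $\|V(\cdot/\lambda)\|_{\C^{-b}}\lesssim\lambda^b$, rescaling \eqref{prod} gives $\|Q_\lambda\|\lesssim\lambda^{-\epsilon}$. This proves \eqref{Tk} for $j=0$. In general at most $j$ factors are differentiated, and we apply \eqref{gain} to those.
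\end{proof}

For $\lambda\in\Gamma$ with $\operatorname{Im}\lambda>0$, a nonzero $u\in\ker(1+T_\lambda)$ would give the eigenfunction $G_\lambda Vu$ of $H$ with a nonreal eigenvalue. So $1+T_\lambda$ is invertible there, and
\begin{equation}\label{res}
(H-\lambda^{2m})^{-1}=G_\lambda-G_\lambda V(1+T_\lambda)^{-1}\chi_RG_\lambda\quad\text{on }C_0^\infty .
\end{equation}
By the analytic Fredholm theorem, this continues meromorphically to $\Gamma$. Let $\Sigma$ be the discrete set of $\lambda>0$ at which $1+T_\lambda$ is not invertible. The spectrum of $H$ in $(0,\infty)$ is purely absolutely continuous outside $\{\lambda^{2m};\,\lambda\in\Sigma\}$, and its negative spectrum is discrete.

The spectral density $\E$ in \eqref{stone} is real and symmetric in $(x,y)$. Write $\mathsf R$ and $\mathsf G$ for the resolvents of $H$ and $(-\Delta)^m$. The identity
\[
\mathsf R(z)-\mathsf R(\bar z)=(1-\mathsf R(z)V)(\mathsf G(z)-\mathsf G(\bar z))(1-V\mathsf R(\bar z))
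\]
and \eqref{E0} give, for $\lambda\notin\Sigma$,
\begin{equation}\label{near}
\E=\frac{\lambda^{n-1}}{(2\pi)^n}\int_{S^{n-1}}\phi_{\lambda\omega}(x)\overline{\phi_{\lambda\omega}(y)}\d\omega,\qquad\phi_{\lambda\omega}=e_{\lambda\omega}-G_\lambda V(1+T_\lambda)^{-1}\chi_Re_{\lambda\omega}.
\end{equation}
If $R=1$ and $|y|\ge3$, then \eqref{res} also gives
\begin{equation}\label{far}
\E-\E_0=\frac{2m}\pi\lambda^{2m-1}\operatorname{Im}S_\lambda,\qquad S_\lambda(x,y)=-\big[G_\lambda V(1+T_\lambda)^{-1}\chi G_\lambda(\cdot-y)\big](x).
\end{equation}

For compactly supported $W_1,\dots,W_k\in\C^{-b}$, let $\E_k[W_1,\dots,W_k]$ be the kernel of
\begin{equation}\label{Ek}
\frac{(-1)^km}{\pi\i}\lambda^{2m-1}\big(G_\lambda W_1G_\lambda\cdots W_kG_\lambda-\overline{G_\lambda}W_1\overline{G_\lambda}\cdots W_k\overline{G_\lambda}\big),
\end{equation}
and put $\E_k=\E_k[V,\dots,V]$. Telescoping and \eqref{E0} show that this kernel equals
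\begin{equation}\label{Ekphi}
\frac{(-1)^k\lambda^{n-1}}{(2\pi)^n}\sum_{l=0}^k\int_{S^{n-1}}(G_\lambda W_1\cdots G_\lambda W_le_{\lambda\omega})(x)\,(\overline{G_\lambda}W_k\cdots\overline{G_\lambda}W_{l+1}e_{-\lambda\omega})(y)\d\omega .
\end{equation}
It is therefore defined at every $(x,y)$. It is a continuous $k$-linear form on the elements of $\C^{-b}$ supported in any fixed ball.

\subsection{Random series}\

\begin{lemma}\label{lemmom}
Under Assumption \ref{ass}, $\sum V_j$ converges in $L^p(\mathbb P;\Y)$ for all $p<\infty$. If $M$ is a continuous $k$-linear form on $\Y$ with $|M[W_1,\dots,W_k]|\le\prod\|W_j\|_a$, then $\mathbb E|M[V,\dots,V]|^p\le C_{k,p}$, where $C_{k,p}$ does not depend on $M$.
\end{lemma}

\begin{proof}
Let $p$ be even, and first let the sum be finite. Expand $|M[V,\dots,V]|^p$ as a sum over $kp$ indices. A term in which some index occurs exactly once has expectation zero. Group the other terms by the partition of the $kp$ positions into sets of equal indices. If the blocks have sizes $r_i\ge2$, the group contributes at most
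\[
\prod_i\sum_j\mathbb E\|V_j\|_a^{r_i}\le\prod_i\Big(\sum_j(\mathbb E\|V_j\|_a^{r_i})^{2/r_i}\Big)^{r_i/2}.
\]
The Littlewood-Paley pieces of $W\in\mathcal A_a$ satisfy $|\Delta_iW(x)|\lesssim2^{ia}\la x\ra^{-n}\|W\|_a$. Apply the case $k=1$ to these functionals and to the tails of the series, and use $\|\Delta_iW\|_\infty\lesssim2^{in/p}\|\Delta_iW\|_p$ with $\frac np<b-a$. This gives the convergence. Fatou's lemma then extends the moment bound to the infinite sum.
\end{proof}

\subsection{Two oscillatory integral estimates}\

For $\rho\ge0$, let $\mathcal S(\rho)$ be the class of functions $e^{\i\lambda\rho}A_+(\lambda)+e^{-\i\lambda\rho}A_-(\lambda)$ on $(0,\infty)$ with
\[
|(\lambda\partial_\lambda)^jA_\pm|\lesssim\lambda^{n-1}\la\lambda\rho\ra^{-\frac{n-1}2},\qquad0\le j\le N_0 .
\]
For example, $\E_0\in\mathcal S(|x-y|)$. The first estimate is standard; compare \cite{HHZ}.

\begin{lemma}\label{lem1d}
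If $f\in\mathcal S(\rho)$, then
\[
\sum_{L\in2^{\mathbb Z}}\Big|\int e^{-\i t\lambda^{2m}}\lambda^\beta\psi(\lambda/L)f(\lambda)\d\lambda\Big|\lesssim\Omega_\beta(t,\rho).
\]
\end{lemma}

\begin{proof}
By scaling, let $|t|=1$. There are $O(1)$ values of $L$ with $L^{2m}\sim L\rho$. For these, van der Corput's lemma bounds the integral by $L^\beta\Theta_L$, and we use \eqref{theta}. For the others, integration by parts gives $L^{n+\beta}(1+L^{2m}+L\rho)^{-N_0}$. These bounds sum to $O(\la\rho\ra^{-n-\beta})$, since $N_0>n+\beta$.
\end{proof}

\begin{lemma}\label{lemsaddle}
Let $O\subset\R\times\R^d$ be open and convex, where $d\geq0$. Suppose that the real function $\Phi(\lambda,v)$ satisfies $\partial_\lambda^2\Phi\le-c$ and $\nabla_v^2\Phi\ge cI$ on $O$, with $c>0$, and that its derivatives of orders $2,\dots,d+3$ are bounded by $C$. Then
\[
\Big|\int e^{\i\Phi}A\d\lambda\d v\Big|\lesssim_{c,C,d}\|A\|_{C^{d+2}},\qquad A\in C_0^\infty(O).
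\]
\end{lemma}

\begin{proof}
The symmetric part of the Jacobian of $(-\partial_\lambda\Phi,\nabla_v\Phi)$ is at least $cI$, because the mixed derivatives cancel. Hence $|\nabla\Phi(p)-\nabla\Phi(p')|\ge c|p-p'|$ on $O$. So the set $\{|\nabla\Phi|\le r\}$ has measure $O(r^{d+1})$. Integrate by parts $d+2$ times with $(1+|\nabla\Phi|^2)^{-1}(1-\i\nabla\Phi\cdot\nabla)$. The new integrand is $O(\la\nabla\Phi\ra^{-d-2}\|A\|_{C^{d+2}})$, which is integrable.
\end{proof}

\section{The proof of Theorem \ref{thm1} (low energy part and remainder)}\label{s3}

\begin{proposition}\label{proplow}
Let $V\in\Y$, let zero be regular for $H$, and put $\rho=1+|x|+|y|$. If $k_*$ is large, depending only on $n,m,b,s$, then the function $\mathcal R$ in \eqref{split} belongs to $\mathcal S(\rho)$, uniformly in $x$ and $y$.
\end{proposition}

\begin{proof}
Regularity of zero means that $1+T_0$ is invertible on $\X$, so $1+T_\lambda$ is invertible for small $\lambda$. By \eqref{Tk}, a fixed power of $T_\lambda$ has norm at most $\frac12$ for large $\lambda$. Hence $\Sigma$ is finite, and away from $\Sigma$
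\begin{equation}\label{inv}
\|(\lambda\partial_\lambda)^j(1+T_\lambda)^{-1}\|_{\X\to\X}\lesssim\la\lambda\ra^{C_j}.
\end{equation}
By symmetry, let $|y|\ge|x|$. Then $\rho>7$ implies $|y|>3$ and $|y|\sim\rho$. The class $\mathcal S(\rho)$ is preserved by smooth cutoffs in $\lambda$ and in $\lambda\rho$, so we may treat three regions separately.

\smallskip
\noindent\emph{Case 1: $\lambda$ is bounded and away from $\Sigma$.}

If $\rho\le7$ or $\lambda\rho\le2$, then \eqref{farx}, \eqref{near} and \eqref{inv} give $(\lambda\partial_\lambda)^j\E=O(\lambda^{n-1})$. The same holds for each $\E_k$. This suffices, because $\lambda\rho\lesssim1$.

If $\rho>7$ and $\lambda\rho\ge1$, we use \eqref{far}. By \eqref{farx} and \eqref{fary},
\[
\big|(\lambda\partial_\lambda)^j\big(\lambda^{2m-1}e^{-\i\lambda\rho}S_\lambda\big)\big|\lesssim\lambda^{2m-1}g_\lambda(y)\sim\lambda^{n-1}(\lambda\rho)^{-\frac{n-1}2}.
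\]
The terms $\E_k$ with $k\ge1$ are estimated in the same way.

\smallskip
\noindent\emph{Case 2: $\lambda$ is large.}

Here $\mathcal R=\E-\sum_{k<k_*}\E_k$. If $\rho>7$, then $\mathcal R$ is given by \eqref{far} with $(1+T_\lambda)^{-1}$ replaced by $(-T_\lambda)^{k_*-1}(1+T_\lambda)^{-1}$. By \eqref{Tk}, its amplitudes and their first $N_0$ derivatives are $O(\lambda^{C-\epsilon k_*}\rho^{-\frac{n-1}2})$.

If $\rho\le7$, expand $\phi_{\lambda\omega}=\sum_{k\le k_*}\phi^{(k)}$. Here $\phi^{(k)}=(-G_\lambda V)^ke_{\lambda\omega}$ for $k<k_*$, and $\phi^{(k_*)}$ is the rest. The first $N_0$ derivatives of $\phi^{(k)}$ are $O(\lambda^{C-\epsilon k})$. By \eqref{near} and \eqref{Ekphi}, $\mathcal R$ consists of the products $\phi^{(k)}\overline{\phi^{(k')}}$ with $k+k'\ge k_*$.

In both cases $C$ does not depend on $k_*$, so it suffices to take $k_*$ large.

\smallskip
\noindent\emph{Case 3: $\lambda$ is near $\lambda_0\in\Sigma$.}

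The $\E_k$ have no singularity, so we need only consider $\E-\E_0$. Let $P$ be the orthogonal projection onto $\ker(H-\lambda_0^{2m})$. If $u$ is in this kernel, then $(|\xi|^{2m}-\lambda_0^{2m})\hat u=-\widehat{Vu}$. The right side is smooth, and it vanishes on $|\xi|=\lambda_0$ because $\hat u\in L^2$. Hence $\hat u$ is smooth and $u=-G_{\lambda_0}Vu$. It follows that $\chi u\in\ker(1+T_{\lambda_0})\subset\X$, so $P$ has finite rank and $u$ is locally bounded.

The low frequency part of $u$ is a Schwartz function. Its high frequency part is the convolution of the compactly supported distribution $Vu$ with a kernel which, away from the origin, decays rapidly with all its derivatives. Therefore the kernel of $P$, which is real, satisfies
\begin{equation}\label{P}
|P(x,y)|\lesssim\rho^{-N}.
\end{equation}

By the spectral theorem, $(\lambda_0^{2m}-z)(H-z)^{-1}\to P$ strongly as $z\to\lambda_0^{2m}$ vertically. So the continuations of the resolvent from above and from below both have the principal part $c_0P/(\lambda-\lambda_0)$, with $c_0$ real. Fix a small disc around $\lambda_0$.

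If $\rho\le7$, then $\E$ is holomorphic in the disc, since the principal parts cancel. It is uniformly bounded on the boundary, by the continuation of \eqref{near}. Cauchy's estimates finish this case.

If $\rho>7$, put
\[
\tilde S_\lambda=S_\lambda-c_0P(x,y)\frac{e^{\i(\lambda-\lambda_0)\rho}}{\lambda-\lambda_0}.
\]
Then $e^{-\i\lambda\rho}\tilde S_\lambda$ is holomorphic in the disc. It is $O(\rho^{-\frac{n-1}2})$ on the boundary, by \eqref{farx}, \eqref{fary} and \eqref{P}. So its derivatives near $\lambda_0$ obey the same bound. For real $\lambda$,
\[
\operatorname{Im}S_\lambda=\operatorname{Im}\tilde S_\lambda+c_0P(x,y)\frac{\sin((\lambda-\lambda_0)\rho)}{\lambda-\lambda_0}.
\]
By \eqref{P}, the last term and its derivatives are $O(\rho^{-N})$, so it can be included in $A_+$.
\end{proof}

Since $\rho\ge|x-y|$, Lemma \ref{lem1d} shows that $\E_0$ and $\mathcal R$ contribute $O(\Omega_\beta(t,|x-y|))$ to \eqref{stone}.

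\section{The proof of Theorem \ref{thm1} (high energy part)}\label{s4}

\subsection{Overview}\

For $k\ge1$ and $L\ge2$, define the $k$-linear forms
\[
M_{k,L}(t,x,y)[W_1,\dots,W_k]=\int e^{-\i t\lambda^{2m}}\Big(\frac\lambda L\Big)^\beta\psi\Big(\frac\lambda L\Big)\E_k[W_1,\dots,W_k](\lambda,x,y)\d\lambda .
\]
The following deterministic bound is proved in Section \ref{s5}.

\begin{proposition}\label{propcore}
Uniformly in $L\ge2$, $t\in\R$ and $x,y,\eta_1,\dots,\eta_k\in\R^n$,
\[
\big|M_{k,L}(t,x,y)[\chi e_{\eta_1},\dots,\chi e_{\eta_k}]\big|\lesssim_k\Theta_L(t,|x-y|)\prod_{j=1}^kL^{1-2m}\la\eta_j/L\ra^{-m}.
\]
\end{proposition}

Every $W\in\mathcal A_a$ is the Bochner integral $\int\hat W(\eta)\chi e_\eta\d\eta$ in $\C^{-b}$, and $\la\eta/L\ra^{-m}\le L^a\la\eta\ra^{-a}$. Put $\delta=2m-1-a>0$ and
\[
\mathcal F_L=\big\{M_{k,L}(t,x,y)/\Theta_L(t,|x-y|);\ t\in\R,\ x,y\in\R^n\big\}.
\]
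Then each $M\in\mathcal F_L$ satisfies $|M[W_1,\dots,W_k]|\lesssim L^{-\delta}\prod\|W_j\|_a$. Lemma \ref{lemmom} gives
\begin{equation}\label{moment}
\sup_{M\in\mathcal F_L}\mathbb E|M[V,\dots,V]|^p\lesssim_{k,p}L^{-\delta p}.
\end{equation}
It remains to move the supremum inside the expectation.

\subsection{Reduction to finitely many values of $(t,x,y)$}\

\begin{lemma}\label{lemnet}
In the norm of $k$-linear forms on $\Y$, the set $\mathcal F_L$ is covered by $O(L^C)$ balls of radius $O(L^{-1})$ with centers in $\mathcal F_L$.
\end{lemma}

\begin{proof}
The centers can be moved into $\mathcal F_L$ by doubling the radius. Put $\rho=1+|x|+|y|$ and $d=|t|+\rho$, so that $\Theta_L^{-1}\lesssim L^Cd^{n/2}$. Let $A$ be a large constant. On the set $d\le L^A$, \eqref{farx} and \eqref{Ekphi} show that $M_{k,L}/\Theta_L$ is a Lipschitz function of $(t,x,y)$, with a constant polynomial in $L$. A grid of polynomial size handles this set.

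Now let $d>L^A$. The exponents $C$ below do not depend on $A$. After reversing the order of the $W_j$ if necessary, we may assume $|y|\ge|x|$. If $|y|\le3$, the first $N_0$ derivatives of $\E_k$ in $\lambda$ are $O(L^C)$. Integration by parts then gives $M_{k,L}=O(L^Cd^{-N_0})$.

If $|y|>3$, then $\E_k=e^{\i\lambda\rho}f+e^{-\i\lambda\rho}\bar f$, where
\[
f(\lambda)=\frac{(-1)^km}{\pi\i}\lambda^{2m-1}e^{-\i\lambda\rho}\big[G_\lambda W_1\cdots G_\lambda W_k\,\chi G_\lambda(\cdot-y)\big](x).
\]
By \eqref{farx} and \eqref{fary}, any fixed number of derivatives of $f$ are $O(L^C\rho^{-\frac{n-1}2})$. So again $M_{k,L}=O(L^Cd^{-N_0})$, unless $|t|L^{2m-1}\sim\rho$. In that remaining case $|y|\sim d$. Stationary phase shows that $M_{k,L}$, or its conjugate, equals
\[
c\,d^{-\frac12}f(\lambda_*)+O(L^Cd^{-\frac{n+1}2}),\qquad|c|\lesssim L^C,\quad\lambda_*\in[L/2,2L].
\]
Moreover, \eqref{G} gives
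\[
\big\|\chi G_\lambda(\cdot-y)-G_\lambda(y)\chi e_{-\lambda y/|y|}\big\|_\X\lesssim L^C|y|^{-\frac{n+1}2}.
\]

In all cases, then, $M_{k,L}/\Theta_L$ or its conjugate is within $O(L^Cd^{-1/2})$ of a form
\[
c\,(G_\lambda W_1\cdots G_\lambda W_ke_{\lambda\omega})(x),\qquad|c|\lesssim L^C,\quad\lambda\in[L/2,2L],\quad\omega\in S^{n-1}.
\]
We choose $A$ so that this error is $O(L^{-1})$. By \eqref{farx}, the last form has norm $O(L^C\la x\ra^{-1})$, which is $O(L^{-1})$ unless $|x|\le L^{C+1}$. For such $x$ it is Lipschitz in $(c,\lambda,\omega,x)$ with a polynomial constant. A second grid of polynomial size completes the covering.
\end{proof}

\subsection{Completing the proof of Theorem \ref{thm1}}\

Apply \eqref{moment} and Markov's inequality at the centers given by Lemma \ref{lemnet}. The probability that $|M[V,\dots,V]|>L^{-\delta/2}$ at some center is $O(L^{C-\delta p/2})$. This is summable in $L$ for large $p$. By the Borel-Cantelli lemma, almost surely
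\[
\big|M_{k,L}(t,x,y)[V,\dots,V]\big|\le C_V\big(L^{-\delta/2}+L^{-1}\big)\Theta_L(t,|x-y|)
\]
for all $t,x,y$, all $L\ge2$ and all $1\le k<k_*$. Multiply by $L^\beta$, use \eqref{theta}, and sum over $L$. The middle terms of \eqref{split} then contribute $O(\Omega_\beta(t,|x-y|))$ to \eqref{stone}.

Replacing $V$ by $\kappa V$ multiplies the $k$-th term by $\kappa^k$, so one null set serves for all $\kappa$. Together with Section \ref{s3}, this shows that the dyadic pieces of \eqref{stone} sum absolutely and that \eqref{main} holds. Since $T_0$ is compact, $1+\kappa T_0$ is invertible outside a discrete set of $\kappa$. This proves (i).

For (ii) we show that zero is almost surely regular. In both cases $V=\sum X_jW_j$ in $\Y$, where the $W_j$ are deterministic and the $X_j$ are independent and have densities. For Gaussian $V$ this is the Karhunen-Lo\`eve expansion \cite[Section 3.5]{Bog}. With probability tending to one as $j_0\to\infty$, the tail $\sum_{j>j_0}X_jW_j$ is so small that its operator $1+T_0$ is invertible. Condition on such a tail. By the analytic Fredholm theorem, the closed set of $(X_1,\dots,X_{j_0})$ for which zero is not regular meets each line through the origin in a discrete set. It therefore has Lebesgue measure zero, and so probability zero. \qed

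\section{A slicing scheme for estimating the Born terms}\label{s5}

\subsection{Scaling and splitting}\

Let $W_j\in C_0^\infty$. We use $G_{L\lambda}(x/L)=L^{n-2m}G_\lambda(x)$, and we put $\tau=tL^{2m}$, $z_0=Lx$, $z_{k+1}=Ly$ and $r_l=z_l-z_{l+1}$. Then \eqref{Ek} gives
\begin{equation}\label{scale}
M_{k,L}(t,x,y)[W_1,\dots,W_k]=L^{n-2mk}\,I[W_1(\cdot/L),\dots,W_k(\cdot/L)],
\end{equation}
where, for a fixed $\psi_1\in C_0^\infty((\frac12,2))$,
\[
I[W_1,\dots,W_k]=\iint e^{-\i\tau\lambda^{2m}}\psi_1(\lambda)\Big(\prod_{l=0}^kG_\lambda(r_l)-\prod_{l=0}^k\overline{G_\lambda(r_l)}\Big)\prod_{j=1}^kW_j(z_j)\d z\d\lambda .
\]
Put $\D=1+|\tau|+|z_0-z_{k+1}|$, so that $\Theta_L=L^n\D^{-n/2}$. Let $I^{sh}$ be the part of $I$ obtained by inserting $\prod_l\chi(r_l)$.

In the rest, which carries the factor $1-\prod_l\chi(r_l)$, we separate the two products. We also insert, for every $l$, a smooth partition of unity in $r_l/|r_l|$ subordinate to small caps. This gives finitely many terms $I^\iota$.

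The caps are chosen as follows. By counting measure on the sphere, there is $c=c(n,k)>0$ such that for any $2k+1$ unit vectors $\omega$ one can find a unit vector $\n$ with
\begin{equation}\label{direction}
2c\le|\n\cdot\omega|\le1-c\quad\text{for all of them.}
\end{equation}
We take caps of radius less than $c$. If the centers of the $k+1$ caps of $I^\iota$ are among the vectors $\omega$, then
\begin{equation}\label{trans}
|\n\cdot r_l|\ge c|r_l|,\qquad0\le l\le k,
\end{equation}
on the support of the integrand of $I^\iota$.

We shall use one change of variables twice. Fix $l_0$, and take the $r_l$ with $l\ne l_0$ as variables in place of $z_1,\dots,z_k$. The Jacobian is one, and $r_{l_0}=z_0-z_{k+1}-\sum_{l\ne l_0}r_l$. For given $\eta_1,\dots,\eta_k$, define $q_0,\dots,q_k$ by $q_{l_0}=0$ and $q_j-q_{j-1}=\eta_j$. Then
\begin{equation}\label{q}
\sum_j\eta_j\cdot z_j=\text{const}+\sum_{l\ne l_0}q_l\cdot r_l,\qquad\prod_j\la\eta_j\ra\lesssim\prod_{l\ne l_0}\la q_l\ra^2 .
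\end{equation}

\subsection{Short paths}\

\begin{lemma}\label{lemshort}
Uniformly in $\ell\ge1$,
\[
\big|I^{sh}[\chi_\ell e_{\eta_1},\dots,\chi_\ell e_{\eta_k}]\big|\lesssim\D^{-\frac n2}\prod_j\la\eta_j\ra^{-m}.
\]
\end{lemma}

\begin{proof}
The integrand vanishes unless $|z_0-z_{k+1}|\lesssim1$. Telescope the difference of products. In each resulting term one factor is $(G_\lambda-\overline{G_\lambda})(r_{l_0})$, which is smooth by \eqref{E0}. Use \eqref{q}, and decompose each other factor into dyadic pieces $|r_l|\sim2^{-i}\lesssim1$. Each piece has mass $O(2^{-2mi})$ and is smooth at scale $2^{-i}$. Integration by parts in $\lambda$ and in the $r_l$ gives the bound
\[
\la\tau\ra^{-N}\prod_{l\ne l_0}\sum_i2^{-2mi}\la2^{-i}q_l\ra^{-N}\lesssim\la\tau\ra^{-N}\prod_{l\ne l_0}\la q_l\ra^{-2m}.
\]
Now apply the inequality in \eqref{q}.
\end{proof}

\subsection{Estimates on slices}\

Fix $I^\iota$, and fix $\n$ satisfying \eqref{trans}. Write $z=h\n+z'$ with $z'\perp\n$, and
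\[
W(h\n+z')=\int_{\n^\perp}e^{\i\theta\cdot z'}\tilde W(h,\theta)\d\theta .
\]
Then
\begin{equation}\label{slice}
I^\iota[W_1,\dots,W_k]=\iint\J(h,\theta)\prod_j\tilde W_j(h_j,\theta_j)\d h\d\theta ,
\end{equation}
where $\J$ is the integral over $\lambda,z_1',\dots,z_k'$ with $W_j(z_j)$ replaced by $e^{\i\theta_j\cdot z_j'}$. By \eqref{trans}, $\J$ is an integral over a bounded set.

\begin{lemma}\label{lemslice}
For almost every $h\in\R^k$, and for all $\theta$ and $\ell\ge1$,
\begin{align}
|\J(h,\theta)|&\lesssim\D^{-\frac n2}\prod_j\la\theta_j\ra^{\frac12-m},\label{sliceA}\\
\int_{[-\ell,\ell]^k}|\J(h,\theta)|\d h&\lesssim\D^{-\frac n2}\ell^k\prod_j\la\theta_j\ra^{-m}.\label{sliceB}
\end{align}
\end{lemma}

\begin{proof}
By conjugation it suffices to treat the product of the $G_\lambda$. Write $r_l=u_l\n+v_l$ with $v_l\perp\n$. The $u_l$ are determined by $h$, and we may assume that they are nonzero. Let $U=|u_{l_0}|$ be the largest $|u_l|$. On the support, $|r_l|\sim|u_l|$ for all $l$, and some $|r_l|\ge1$. Hence $\J=0$ unless
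\[
U\gtrsim1+|z_0-z_{k+1}|,
\]
and the length $X=\sum_l|r_l|$ is comparable to $U$.

Use $v=(v_l)_{l\ne l_0}$ as variables, and define $q_l$ from the $\theta_j$ as in \eqref{q}. Up to a factor of modulus one,
\[
\J=\iint e^{\i\Phi}A\d v\d\lambda,\qquad\Phi=-\tau\lambda^{2m}+\lambda X+\sum_{l\ne l_0}q_l\cdot v_l .
\]
The amplitude is supported where $\lambda\in[\frac12,2]$ and $|v_l|\le|u_l|/c$ for all $l$. A derivative in $v_l$ that falls on a function of $r_{l_0}$ costs $U^{-1}\le|u_l|^{-1}$. So \eqref{G} gives
\begin{equation}\label{amp}
|\partial_\lambda^j\partial_v^\gamma A|\lesssim U^{-\frac{n-1}2}\prod_{l\ne l_0}|u_l|^{2m-n-|\gamma_l|}\la u_l\ra^{\frac{n+1}2-2m}.
\end{equation}
Put $\underline u_l=\min\{|u_l|,1\}$. We claim that
\begin{equation}\label{claim}
|\J|\lesssim(|\tau|+U)^{-\frac n2}\prod_{l\ne l_0}\underline u_l^{\,2m-1}\la\underline u_lq_l\ra^{-N}.
\end{equation}

\smallskip
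\noindent\emph{Step 1: decay in $q_l$.}

We have $\partial_{v_l}X=v_l/|r_l|-v_{l_0}/|r_{l_0}|$. This function is bounded, and each further derivative in $v_{l'}$ costs $|u_{l'}|^{-1}$. Hence $\underline u_l\partial_{v_l}(e^{\i\lambda X}A)=e^{\i\lambda X}A'$, where $A'$ again satisfies \eqref{amp}. Integrate by parts with $1-\underline u_l^2\Delta_{v_l}$ applied to $e^{\i q_l\cdot v_l}$. This produces the factors $\la\underline u_lq_l\ra^{-N}$ and leaves an integral of the same form. It remains to prove \eqref{claim} with $N=0$.

\smallskip
\noindent\emph{Step 2: no stationary point in $\lambda$.}

Suppose that $\tau\le c_1U$ or $\tau\ge U/c_1$, with $c_1>0$ small. Then $|\partial_\lambda\Phi|\gtrsim|\tau|+U$, and integration by parts in $\lambda$ gains any power of $|\tau|+U$. This is enough, because \eqref{amp} gives $\int|A|\d v\lesssim U^{\frac{k(n-1)}2}\prod\underline u_l^{\,2m-1}$.

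\smallskip
\noindent\emph{Step 3: $\tau\sim U$.}

Freeze the variables $v_l$ with $|u_l|<1$. In the others put $v_l=|u_l|^{1/2}v_l'$, and put $\lambda=U^{-1/2}\lambda'$. Let $O$ be the set where $\frac14<\lambda<4$ and $|v_l|<2|u_l|/c$ for all $l$, including $l_0$. It is convex.

On $O$ we have $\partial_{\lambda'}^2\Phi\lesssim-1$. The Hessian of $|r_l|=(u_l^2+|v_l|^2)^{1/2}$ in $v_l$ is at least $u_l^2|r_l|^{-3}I\gtrsim|u_l|^{-1}I$. The term $|r_{l_0}|$ is convex in $v$, and the terms $q_l\cdot v_l$ are linear. Thus $\nabla_{v'}^2\Phi\gtrsim I$.

For the upper bounds, note that $\partial_{v'}X=O(U^{1/2})$. For $|\gamma|\ge2$,
\[
\partial_{v'}^\gamma|r_l|=O(|u_l|^{1-|\gamma|/2})\quad(l\ne l_0),\qquad\partial_{v'}^\gamma|r_{l_0}|=O(U^{1-|\gamma|/2}).
\]
So all derivatives of $\Phi$ in $(\lambda',v')$ of order at least two are bounded, independently of the $q_l$. The derivatives of $A$ in these variables obey the same bound as $A$.

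Apply Lemma \ref{lemsaddle}, and then integrate the frozen variables. The Jacobian $|u_l|^{\frac{n-1}2}$ cancels the factor $|u_l|^{-\frac{n-1}2}$ in \eqref{amp} for every $l\neq l_0$ with $|u_l|\ge1$. We obtain
\[
|\J|\lesssim U^{-\frac12}\,U^{-\frac{n-1}2}\prod_{l\ne l_0,\ |u_l|<1}|u_l|^{2m-n}|u_l|^{n-1},
\]
which proves \eqref{claim}.

\smallskip
Since $\underline u^{2m-1}\la\underline uq\ra^{-N}\lesssim\la q\ra^{1-2m}$, the bound \eqref{sliceA} follows from \eqref{claim} and \eqref{q}. For \eqref{sliceB}, split the cube according to $l_0$, on which the $q_l$ depend, and use the $u_l$ with $l\neq l_0$ as variables. Each ranges over an interval of length at most $4\ell$, and the integral of $\underline u^{2m-1}\la\underline uq\ra^{-N}$ over such an interval is $O(\ell\la q\ra^{-2m})$. Apply \eqref{q} again.
\end{proof}

\subsection{The proof of Proposition \ref{propcore}}\

By \eqref{scale}, we must show that
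\[
\big|I[\chi_Le_{\eta_1},\dots,\chi_Le_{\eta_k}]\big|\lesssim\D^{-\frac n2}L^k\prod_j\la\eta_j\ra^{-m}
\]
for all $\eta_j$. Lemma \ref{lemshort} treats $I^{sh}$. For $I^\iota$, apply \eqref{direction} to the centers of the caps and to the directions of the nonzero $\eta_j$. Then \eqref{trans} holds, and the components $\eta_j'\perp\n$ satisfy $|\eta_j'|\sim|\eta_j|$. For $W_j=\chi_Le_{\eta_j}$,
\[
|\tilde W_j(h,\theta)|\lesssim\mathbf 1_{\{|h|\le2L\}}L^{n-1}\la L(\theta-\eta_j')\ra^{-N}.
\]
The bound now follows from \eqref{slice} and \eqref{sliceB}. \qed

\section{The proof of Theorem \ref{thm2}}\label{s6}

Increasing $a$ weakens \eqref{density}, so we assume $\frac12<a<m$. In this section $\beta=0$, $R$ is a power of $2$, and
\[
V_R=\chi_RZ,\qquad\varepsilon=m-a,\qquad\nu=2m-1+\varepsilon .
\]
The Gaussian variable $\Delta_iV_R(x)$ has standard deviation $O(2^{ia}\la x/R\ra^{-n})$. As in Lemma \ref{lemmom}, $\mathbb E\|V_R\|_{\C^{-b}}^p\lesssim R^n$ for large $p$. So, almost surely,
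\begin{equation}\label{growth}
\|V_R\|_{\C^{-b}}\lesssim_{\delta'}R^{\delta'}\quad\text{for all }R\geq1\text{ and }\delta'>0 .
\end{equation}
By \eqref{prod} and interpolation, there are $m_R$ with $1\le m_R\lesssim_{\delta'}R^{\delta'}$ for every $\delta'>0$, such that $H_R+m_R\ge\frac12(-\Delta)^m$.

Within a bounded time, a wave of frequency $L$ travels a distance $O(L^{2m-1})$. We first show that the potential outside radius $L^\nu$ is irrelevant. We then show that the potential inside that radius is a small perturbation.

\subsection{Removing the distant part of the potential}\

\begin{lemma}\label{lemloc}
Assume \eqref{growth}, and put $\Lambda=R^{1/\nu}$. Let $f$ be smooth, with $|f^{(j)}|\le C_j$ for all $j$, and let $f(E)=0$ for $E\ge(2\Lambda)^{2m}$. Then $f(H_R)$ and $f(H_{2R})$ have Lipschitz kernels, and
\[
\big\|\big(f(H_{2R})-f(H_R)\big)\mathbf 1_{\{|x|\le R/2\}}\big\|_{L^2\to L^2}+\sup_{|x|,|y|\le R/4}\big|\big(f(H_{2R})-f(H_R)\big)(x,y)\big|\lesssim R^{-N}.
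\]
The constant depends on $f$ only through the $C_j$.
\end{lemma}

\begin{proof}
We use the method of Combes-Thomas \cite{CT}. We may assume that $R$ is so large that $m_R,m_{2R}\le\Lambda^{2m}$, and that $f$ is supported in $|E|\lesssim\Lambda^{2m}$. For $|z|\lesssim\Lambda^{2m}$ and $0<|\operatorname{Im}z|\le1$, the spectral theorem and interpolation give
\[
\big\||H_R-z|^{-1/2}\big\|_{L^2\to H^j}\lesssim\Lambda^j|\operatorname{Im}z|^{-1/2},\qquad0\le j\le m .
\]
Let $\varphi=\vartheta R\varphi_0(x/R)$, where $0<\vartheta\le1$ and $\varphi_0$ is smooth, equal to $0$ for $|x|\le\frac12$ and to $1$ for $|x|\ge\frac34$. The form of $e^\varphi H_Re^{-\varphi}-H_R$ does not involve $V_R$. It is bounded by
\[
C\vartheta\big(\|u\|_{H^m}\|v\|_{H^{m-1}}+\|u\|_{H^{m-1}}\|v\|_{H^m}\big).
\]
Take $\vartheta=c|\operatorname{Im}z|\Lambda^{1-2m}$ with $c$ small. A Neumann series then gives
\[
\|e^\varphi(H_R-z)^{-1}e^{-\varphi}\|_{L^2\to H^m}\lesssim\Lambda^m|\operatorname{Im}z|^{-1}.
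\]
Now $V_{2R}-V_R$ is supported in $\{|x|\ge R\}$, and $\vartheta R=c|\operatorname{Im}z|\Lambda^\varepsilon$. The resolvent identity yields
\[
\big\|\big((H_{2R}-z)^{-1}-(H_R-z)^{-1}\big)\mathbf 1_{\{|x|\le R/2\}}\big\|\lesssim R^C|\operatorname{Im}z|^{-2}e^{-c|\operatorname{Im}z|\Lambda^\varepsilon}.
\]
Insert this in the Helffer-Sj\"ostrand formula \cite[Chapter 2]{Da}, using an extension $\tilde f$ supported in $|\operatorname{Im}z|\le1$ with $\bar\partial\tilde f=O(|\operatorname{Im}z|^N)$. This proves the operator bound.

Next, write $u=((-\Delta)^m+1)^{-1}(H_Ru+u-V_Ru)$. By \eqref{prod}, if $u$ and $H_Ru$ lie in $B^s_{p,\infty}$, then $u\in B^{2m-b}_{p,\infty}$. Iterating as in Lemma \ref{lemT}, we get
\[
\|u\|_{\C^{2m-b}}\lesssim R^C\sum_{j\le k_1}\|H_R^ju\|_2
\]
for a fixed $k_1$. By duality, the kernels of $f(H_R)$ and $f(H_{2R})$ are bounded and Lipschitz, with constant $O(R^C)$. Testing against normalized bumps of radius $r\le1$ bounds their difference by $r^{-n}R^{-N}+rR^C$. Take $r$ to be a suitable negative power of $R$.
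\end{proof}

Apply the lemma to $e^{-\i tE}$ times a cutoff which equals one for $E\le\Lambda^{2m}$, with $|t|\le A$. For $u\in C_0^\infty$ we have $\la(H_R+m_R)u,u\ra\lesssim m_R$, so
\[
\|\mathbf 1_{[\Lambda^{2m},\infty)}(H_R)u\|_2^2\lesssim m_R\Lambda^{-2m},
\]
and the same holds for $H_{2R}$. Hence $\|(e^{-\i tH_{2R}}-e^{-\i tH_R})u\|_2$ is bounded by a negative power of $R$. So $e^{-\i tH_R}$ converges strongly, locally uniformly in $t$, to a unitary group $e^{-\i tH}$. It follows that $f(H_R)\to f(H)$ strongly for every bounded continuous $f$.

\subsection{The remaining part of the potential}\

For $L\ge2$ put $f_L(E)=e^{-\i tE}\psi(E_+^{1/2m}/L)$, and let $R_L$ be the least power of $2$ with $R_L\ge L^\nu$.

\begin{lemma}\label{leminner}
Almost surely, for every $A$, all large $L$, and $|t|,|x|,|y|\le A$,
\[
\big|\big(f_L(H_{R_L})-f_L((-\Delta)^m)\big)(x,y)\big|\lesssim L^{-\varepsilon/4}\,\Theta_L(t,|x-y|).
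\]
\end{lemma}

\begin{proof}
Write $R=R_L$.

\smallskip
\noindent\emph{Step 1: the Born terms.} We claim that
\begin{equation}\label{bornS}
\big\|M_{k,L}(t,x,y)[V_R,\dots,V_R]\big\|_{L^p(\mathbb P)}\lesssim\big(L^{\frac12+a-2m}R^{\frac12}\big)^k\Theta_L\sim L^{-k\varepsilon/2}\Theta_L .
\end{equation}
Mollification preserves \eqref{density} uniformly, so by Fatou's lemma we may assume that $Z$ is smooth. In \eqref{scale} the potential is $W=\chi_\ell Z(\cdot/L)$ with $\ell=LR$. The field $Z(\cdot/L)$ has spectral density
\[
\varrho_L(\eta)=L^n\varrho(L\eta)\lesssim L^{2a}|\eta|^{2a-n}.
\]
By Lemma \ref{lemshort} and Wick's formula,
\[
\|I^{sh}\|_{L^p(\mathbb P)}\lesssim\D^{-\frac n2}\Big(\int\la\eta\ra^{-2m}\varrho_L\d\eta\Big)^{k/2}\lesssim\D^{-\frac n2}L^{ak}.
\]

For $I^\iota$, fix any $\n$ satisfying \eqref{trans}. By \eqref{slice}, \eqref{sliceA} and Wick's formula, $\|I^\iota\|_{L^p(\mathbb P)}\lesssim\D^{-n/2}\Pi^{k/2}$, where
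\[
\Pi=\int\big(\la\theta\ra\la\theta'\ra\big)^{\frac12-m}\big|\mathbb E\,\tilde W(h,\theta)\tilde W(h',\theta')\big|\d h\d h'\d\theta\d\theta'.
\]
Put $c(u,\eta')=\int e^{\i u\eta_1}\varrho_L(\eta_1\n+\eta')\d\eta_1$. The covariance in $\Pi$ equals
\[
\int\tilde\chi_\ell(h,\theta-\eta')\,\tilde\chi_\ell(h',\theta'+\eta')\,c(h-h',\eta')\d\eta'.
\]
Since $2a<n$, \eqref{density} and a dyadic decomposition in $\eta_1$ give $\int|c(u,\eta')|\d u\lesssim L^{2a}|\eta'|^{2a-n}$. Also $\int\la\theta\ra^m|\tilde\chi_\ell(h,\theta)|\d\theta\lesssim\mathbf 1_{\{|h|\le2\ell\}}$. Therefore
\[
\Pi\lesssim\ell L^{2a}\int_{\R^{n-1}}|\eta'|^{2a-n}\la\eta'\ra^{1-2m}\d\eta'\lesssim L^{1+2a}R ,
\]
where the integral converges because $\frac12<a<m$. With \eqref{scale}, this proves \eqref{bornS}.

By \eqref{prod}, \eqref{gain}, \eqref{Ekphi} and \eqref{growth}, $M_{k,L}[V_R,\dots,V_R]/\Theta_L$ is Lipschitz on $\{|t|,|x|,|y|\le A\}$, with a constant polynomial in $L$. A grid and the Borel-Cantelli lemma show, as in Section \ref{s4}, that it is almost surely $O(L^{-\varepsilon/4})$ on this set, for each $k\ge1$.

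\smallskip
\noindent\emph{Step 2: the remainder.} Fix $\lambda\in[L/2,2L]$, and let $Q_\lambda=w^{1/2}V_Rw^{1/2}$ with $w=w_{\lambda,2R}(D)$. We estimate it by the noncommutative Khintchine inequality \cite{LP}, a tool used for random Schr\"odinger operators in \cite{BDH}. It states that a Gaussian series $Q$ of self-adjoint operators satisfies
\[
(\mathbb E\|Q\|_{\mathfrak S_p}^p)^{1/p}\le C_p\|(\mathbb EQ^2)^{1/2}\|_{\mathfrak S_p},\qquad2\le p<\infty,
\]
where $\mathfrak S_p$ is the Schatten class. Here
\[
\mathbb EQ_\lambda^2=w^{1/2}\chi_R\,(w_{\lambda,2R}*\varrho)(D)\,\chi_Rw^{1/2}.
\]
The integral of $\varrho$ over any sphere of radius $r$ is $O(r^{2a-1})$. Hence $\|w_{\lambda,2R}*\varrho\|_\infty\lesssim L^{2a-2m}\log L$. For large $p$, \cite[Theorem 4.1]{Si} gives
\[
\|\chi_Rw^{1/2}\|_{\mathfrak S_p}\lesssim\|\chi_R\|_p\|w_{\lambda,2R}^{1/2}\|_p\lesssim(LR)^{n/p}(RL^{1-2m})^{1/2}.
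\]
Since $RL^{1-4m+2a}\sim L^{-\varepsilon}$, we obtain
\[
(\mathbb E\|Q_\lambda\|^p)^{1/p}\lesssim(LR)^{n/p}L^{-\varepsilon/2}(\log L)^{1/2}.
\]

The weights $w_{\lambda,2R}$ and $w_{\lambda',2R}$ are comparable when $|\lambda-\lambda'|\le R^{-1}$. So $O(LR)$ values of $\lambda$ control the supremum. Almost surely, then, $\|Q_\lambda\|\le L^{-\varepsilon/4}$ for all large $L$ and all $\lambda\in[L/2,2L]$.

Lemma \ref{lemT} now gives $\|T_\lambda^k\|\lesssim L^{C-k\varepsilon/4}$. Thus $1+T_\lambda$ is invertible, with a polynomial bound, and \eqref{near} applies. Expanding it as in Case 2 of Proposition \ref{proplow}, we find for $|x|,|y|\le A$ that
\[
\E-\sum_{k<k_*}\E_k=O(L^{C-k_*\varepsilon/4}).
\]
On the set considered, $\Theta_L\gtrsim L^{-C}$. Taking $k_*$ large completes the proof.
\end{proof}

\subsection{Completing the proof of Theorem \ref{thm2}}\

Put $f_1=e^{-\i tE}-\sum_{L\ge2}f_L$, so that $e^{-\i tH}=\sum_{L\ge1}f_L(H)$ strongly. Let $0<|t|\le A$ and $|x|,|y|\le A$. Summing Lemma \ref{lemloc} over $R$ shows that each $f_L(H)$ has a bounded kernel, continuous in $(t,x,y)$. For large $L$, this kernel differs from that of $f_L(H_{R_L})$ by $O(L^{-N})$. By Lemma \ref{leminner} and \eqref{theta},
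\[
\big|\big(f_L(H)-f_L((-\Delta)^m)\big)(x,y)\big|\lesssim L^{-\varepsilon/4}\,\Omega_0(t,|x-y|).
\]
The finitely many small $L$ obey the same bound, because $\Omega_0\gtrsim1$ on this set. So the series of differences converges locally uniformly for $t\neq0$. The free terms sum to the free kernel, which is continuous for $t\neq0$ and satisfies \eqref{main}. \qed

\end{document}
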